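\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conjP}{Conjecture P}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\allowdisplaybreaks

\title{Generic positivity of lattice counts on plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov conjectured that the polynomial counting rank $n$ lattices over a plane branch has nonnegative coefficients. We express this polynomial as an explicit alternating multisum. We then prove the conjecture, for any given rank and multiplicity, whenever each two consecutive Puiseux exponents are either close together or far apart. Such branches have logarithmic density one. We also prove a weaker form of the conjecture for every branch and rank. The full conjecture remains open.
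\end{abstract}

\maketitle

\section{Overview}

Let $A\subseteq O=\FF_q[[t]]$ be the complete local ring of a plane branch. Consider the finite set
\[
E_A(n)=\{L\subseteq O^n \mid L \text{ is an $A$-submodule and } OL=O^n\}.
\]
For $n=1$, its elements are the points of the local compactified Jacobian. For larger $n$, the size of this set is a finite analogue of a Rogers--Ramanujan sum. This was observed by Huang and Jiang \cite{HJ} for $y^2=x^{2k+1}$. For all torus branches $x^b=y^a$, Huang, Jiang and Oblomkov \cite{HJO} gave a positive formula for $\#E_A(n)$. Huang, Lau and Ono \cite{HLO} then identified that formula with a generating function for bounded cylindric partitions.

Recently, Oblomkov \cite{Obl} proved that for every plane branch, $\#E_A(n)$ is a polynomial in $q$ that depends only on $n$ and the equisingularity class. His Conjecture~P asserts that this polynomial has nonnegative coefficients. It is known in rank one, by Kivinen and Tsai \cite{KT}, and for torus branches, by \cite{HJO}. Oblomkov also announces several further families for which it holds in all ranks \cite[Sec.~1.5]{Obl}.

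The two known mechanisms for positivity do not combine. The rank one proof iterates a sum over Dyck paths, and in higher rank the input to this iteration has signs. The torus proof uses a $\mathbb{G}_m$-action, which other branches lack. Moreover, the natural refinement of the count by Jordan type can have negative coefficients \cite[Sec.~1.2]{Obl}.

This note treats branches with any number of Puiseux pairs and arbitrary denominators. Write $(\beta_0;\beta_1,\dots,\beta_g)$ for the Puiseux characteristic. We obtain the following.
\begin{enumerate}
\item An explicit alternating multisum for $\#E_A(n)$, built by repeating one operation for each Puiseux pair (Theorem~\ref{thm:sum}).
\item For every branch and every rank, the power series $\#E_A(n)/(q;q)_{n-1}$ has nonnegative coefficients (Corollary~\ref{cor:weak}).
\item For each $N$ and $n$ there is a constant $C$ with the following property. Conjecture~P holds in rank $n$ for every branch of multiplicity at most $N$ such that no ratio $\beta_i/\beta_{i-1}$ with $i\geq 2$ lies in the interval $(1+1/C,\,C)$ (Theorem~\ref{thm:main}). In particular, it holds for a set of branches of logarithmic density one (Corollary~\ref{cor:density}).
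\end{enumerate}
We do not prove Conjecture~P in full. Our constant $C$ depends on the rank, and the intermediate ratios are not covered. We return to both points in Section~\ref{sec:questions}.

\section{Basic definitions}

Throughout, $Q=q^{-1}$ and $(Q)_n=(1-Q)\cdots(1-Q^n)$. We write $(q)_n$ for the same product in $q$.

\begin{defi}
A \emph{characteristic} is a sequence $\beta=(\beta_0;\beta_1,\dots,\beta_g)$ of increasing positive integers such that the numbers $D_i=\gcd(\beta_0,\dots,\beta_i)$ decrease strictly to $D_g=1$. Its \emph{multiplicity} is $\beta_0$. For $1\leq i\leq g$ we put
\[
a_i=\frac{D_{i-1}}{D_i},\qquad c_i=\frac{\beta_0+\beta_i}{D_i},\qquad b_i=c_i-a_ic_{i-1},
\]
where $c_0=1$. Thus $b_1=\beta_1/D_1$, and $b_i=(\beta_i-\beta_{i-1})/D_i$ for $i\geq2$. The coprime pairs $(a_i,b_i)$ are the \emph{Newton pairs} of $\beta$. The $\delta$-invariant is given by
\begin{equation}\label{eq:delta}
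2\delta(\beta)=\sum_{i=1}^g(D_{i-1}-D_i)\beta_i-\beta_0+1.
\end{equation}
We let $A_\beta=\FF_q[[t^{\beta_0},\,t^{\beta_1}+\cdots+t^{\beta_g}]]$.
\end{defi}

The multiplicity sequence of any plane branch is that of some $A_\beta$ in large characteristic. The next theorem therefore accounts for all plane branches.

\begin{thm}[{\cite[Thm.~1.2]{Obl}}]
For all $\beta$ and $n$ there is a polynomial $P^\beta_n\in\ZZ[q]$ such that $\#E_A(n)=P_n^\beta(q)$ for every plane branch $A$ over $\FF_q$ whose multiplicity sequence is the one determined by $\beta$.
\end{thm}

\begin{conjP}[\cite{Obl}]
Every $P^\beta_n$ lies in $\ZZ_{\geq0}[q]$.
\end{conjP}

Let $\Lambda=\QQ(Q)[e_1,e_2,\dots]$, and put $e_0=1$ and $E(z)=\sum_{r\geq0}e_rz^r$.

\begin{defi}
For coprime $a,b\geq1$, let $\phi_{a,b}$ be the $\QQ(Q)$-algebra endomorphism of $\Lambda$ given by
\[
\phi_{a,b}(e_r)=\sum_\pi Q^{\mathrm{area}(\pi)}\prod_{j}e_{j}^{\,m_j(\pi)}.
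\]
Here $\pi$ runs over the lattice paths from $(0,0)$ to $(ar,br)$ that stay weakly below the diagonal. The number $m_j(\pi)$ counts the horizontal runs of length $j$, and $\mathrm{area}(\pi)$ counts the whole unit squares between $\pi$ and the diagonal.

Let $\chi_0\colon\Lambda\to\QQ(Q)$ be the algebra homomorphism that sends every $e_r$ to $1$. Given $\beta$, put $\chi_i=\chi_{i-1}\circ\phi_{a_i,b_i}$ for $1\leq i\leq g$.
\end{defi}

We shall use both known cases of the conjecture.

\begin{thm}[{\cite[Thms.~1.6, 1.10, Cor.~1.11]{KT}; see also \cite[Sec.~1.5]{Obl}}]\label{thm:KT}
We have $P_1^\beta=q^{\delta(\beta)}\chi_g(e_1)$. In particular, $P_1^\beta\in\ZZ_{\geq0}[q]$.
\end{thm}

\begin{thm}[{\cite{HJO}; see also \cite[Sec.~1.2]{Obl}}]\label{thm:torus}
If $g\leq1$, then $P^\beta_n\in\ZZ_{\geq0}[q]$ for all $n$.
\end{thm}

\begin{defi}
Define $w_n\in\Lambda$ and $W(z)=\sum_{n\geq0}(-z)^nw_n$ by
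\begin{equation}\label{eq:W}
W(Qz)=E(z)W(z),\qquad W(0)=1.
\end{equation}
We put $w_n=0$ for $n<0$.
\end{defi}

Comparing coefficients in \eqref{eq:W} gives
\[
(Q)_nw_n=\sum_{j=1}^n(-1)^{j-1}\,\frac{(Q)_{n-1}}{(Q)_{n-j}}\;e_j\,(Q)_{n-j}w_{n-j}.
\]
By induction, we conclude that
\begin{equation}\label{eq:integral}
(Q)_nw_n\in\ZZ[Q][e_1,e_2,\dots],\qquad (Q)_nw_n\big|_{Q=1}=e_1^n.
\end{equation}
Also, $w_1=e_1/(1-Q)$, and Euler's identity gives $\chi_0(w_n)=Q^{\binom n2}/(Q)_n$.

\begin{defi}
Let $a,b$ be coprime, and let $k=(k_1,\dots,k_a)\in\ZZ^a$ have sum $0$. If $j\mapsto j-bk_j$ is a permutation of $\ZZ/a\ZZ$, let $\sigma_{a,b}(k)$ be its sign. Otherwise, let $\sigma_{a,b}(k)=0$. Put
\[
\nu_{a,b}(k)=\frac1{2a}\sum_{j=1}^a\left(bk_j^2-2jk_j\right).
\]
\end{defi}

If $\sigma_{a,b}(k)\neq0$, then $\nu_{a,b}(k)$ is a nonnegative integer. To see this, note that
\[
2ab\,\nu_{a,b}(k)=\sum_j(j-bk_j)^2-\sum_j j^2 .
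\]
The integers $j-bk_j$ are distinct and have the same sum as $1,\dots,a$, so the right side is nonnegative. They have the form $\pi(j)+al_j$ for a permutation $\pi$ and integers $l_j$ with sum $0$, so the right side is divisible by $2a$. Thus both $b\,\nu_{a,b}(k)$ and $a\,\nu_{a,b}(k)$ are integers.

\section{Functional equations}

\subsection{Solving the path recurrence}

In terms of the generators $w_n$, the maps $\phi_{a,b}$ have a closed form.

\begin{thm}\label{thm:det}
For coprime $a,b\geq1$ and all $n\geq0$,
\begin{equation}\label{eq:det}
\phi_{a,b}(w_n)=Q^{b\binom n2}\sum_{k_1+\cdots+k_a=0}\sigma_{a,b}(k)\,Q^{\nu_{a,b}(k)}\prod_{j=1}^a w_{n+k_j}.
\end{equation}
\end{thm}

\begin{proof}
Put $\rho=Q^{1/b}$, and give the point $(X,Y)$ the height $bX-aY$. Cut a path into moves, each consisting of a horizontal run of length $j\geq0$ followed by one vertical step. Such a move changes the height by $bj-a$. If it ends at height $h$, give it the weight $\zeta\rho^he_j$. Let $\psi_h$ be the total weight of all sequences of moves from height $0$ to height $h$ that never reach a negative height.

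A move ending at height $h$ contributes $\lfloor h/b\rfloor$ to the area. Along a path to $(ar,br)$, the final heights of the moves take each residue modulo $b$ exactly $r$ times. Therefore
\begin{equation}\label{eq:psi0}
\psi_0=\sum_{r\geq0}\phi_{a,b}(e_r)z^r,\qquad\text{where } z=Q^{(b-1)/2}\zeta^b.
\end{equation}

Let $\psi(u)=\sum_{h\geq0}\psi_hu^h$. Removing the last move gives
\begin{equation}\label{eq:func}
\psi(u/\rho)-\zeta u^{-a}E(u^b)\psi(u)=\sum_{j=0}^ar_ju^{-j}
\end{equation}
for certain series $r_j$ in $\zeta$, with $r_0=1$ and $r_a=-\zeta\psi_0$. Write $\widehat w_m=(-1)^mw_m$ if $m\in\ZZ_{\geq0}$, and $\widehat w_m=0$ for all other rational $m$. Put $\kappa(u)=W(Qu^b)\psi(u)=\sum_h\kappa_hu^h$. Multiplying \eqref{eq:func} by $W(u^b)$ and using \eqref{eq:W}, we get
\[
\rho^{-h}\kappa_h-\zeta\kappa_{h+a}=\sum_{j=0}^ar_j\,\widehat w_{(h+j)/b}\qquad(h\in\ZZ).
\]
Now iterate this relation starting from $h=-i$, where $1\leq i\leq a$. The iteration converges $\zeta$-adically. Since $\kappa_{-i}=0$, we find that
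\begin{equation}\label{eq:system}
\sum_{j=0}^aM_{ij}\,r_j=0,\qquad\text{where }
M_{ij}(\zeta)=\sum_{s\in\ZZ}\zeta^s\rho^{\,a\binom{s+1}2-si}\,\widehat w_{(j-i+sa)/b}.
\end{equation}
For these values of $i$ and $j$, only $s\geq0$ contributes.

Let $\Delta(\zeta)=\det(M_{ij})_{1\leq i,j\leq a}$. At $\zeta=0$ this matrix is unitriangular, so $\Delta(0)=1$. Directly from the definition,
\[
M_{i,j-1}(\zeta)=M_{i+1,j}(\rho\zeta),\qquad M_{a+1,j}(\rho\zeta)=\zeta M_{1j}(\rho\zeta).
\]
Hence $\det(M_{i,j-1})_{1\leq i,j\leq a}=(-1)^{a-1}\zeta\Delta(\rho\zeta)$. Cramer's rule applied to \eqref{eq:system} gives $r_a=-\zeta\Delta(\rho\zeta)/\Delta(\zeta)$, that is,
\begin{equation}\label{eq:ratio}
\psi_0=\Delta(\rho\zeta)/\Delta(\zeta).
\end{equation}

It remains to expand $\Delta$. A term is specified by a permutation $\tau$, which assigns row $\tau(j)$ to column $j$, and by integers $s_j$ and $m_j$ with $m_j\geq0$ and
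\[
bm_j=j-\tau(j)+as_j.
\]
Summing over $j$ shows that $\sum m_j=an$ and $\sum s_j=bn$ for some $n\geq0$. Put $k_j=m_j-n$. The vector $k$ and the integer $n$ determine $\tau$ and the $s_j$, because $\tau(j)\equiv j-bk_j-bn \pmod a$. The sign of the term is
\[
(-1)^{an}(-1)^{(a-1)bn}\sigma_{a,b}(k)=(-1)^n\sigma_{a,b}(k),
\]
since $a$ and $b$ are not both even. As $as_j-\tau(j)=bm_j-j$, the exponent of $\rho$ is
\[
\sum_j\Big(a\tbinom{s_j+1}2-s_j\tau(j)\Big)=\frac1{2a}\sum_j\left((bm_j-j)^2-j^2\right)+\frac{abn}2 .
\]
Substituting $\zeta^{bn}=Q^{-n(b-1)/2}z^n$, we see that the total exponent of $Q$ is $b\binom n2+\nu_{a,b}(k)$.

Thus $\Delta$ is the power series in $-z$ whose coefficients are the right sides of \eqref{eq:det}. By \eqref{eq:psi0} and \eqref{eq:ratio}, it satisfies the image of \eqref{eq:W} under $\phi_{a,b}$. That equation has a unique solution, which proves the theorem.
\end{proof}

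At $Q=1$, the right side of \eqref{eq:det} is Graeffe's classical operation of raising roots to the $a$-th power. For indeterminates $x_1,x_2,\dots$ and $x_0=1$, write
\[
\mathcal X(z)=\sum_{m\geq0}(-z)^mx_m=\exp\Big(-\sum_{m\geq1}\frac{p_mz^m}m\Big),
\]
and define polynomials $\gamma_{a,n}(x)$ by
\begin{equation}\label{eq:graeffe}
\sum_{n\geq0}(-z^a)^n\gamma_{a,n}(x)=\prod_{\omega^a=1}\mathcal X(\omega z)=\exp\Big(-\sum_{m\geq1}\frac{p_{am}z^{am}}m\Big).
\end{equation}
The last expression shows that performing this operation for $a$ and then for $a'$ is the same as performing it for $aa'$.

\begin{lem}\label{lem:graeffe}
With $x_m=0$ for $m<0$, we have $\sum_k\sigma_{a,b}(k)\prod_jx_{n+k_j}=\gamma_{a,n}(x)$.
\end{lem}

\begin{proof}
In the determinant $\Delta$, replace $w_m$ by $x_m$, $\rho$ by $1$ and $\zeta$ by $v^a$. Multiply the $(i,j)$ entry by $v^{j-i}$, which leaves the determinant unchanged. The entry becomes $\sum(-v^b)^mx_m$, summed over $bm\equiv j-i\pmod a$. This is a circulant matrix with determinant $\prod_{\omega^a=1}\mathcal X(\omega v^b)$. Now compare with the expansion of $\Delta$ found above.
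\end{proof}

\subsection{A multisum for the lattice counts}

Given $\beta$, define power series $G^{(i)}_n\in\ZZ[[Q]]$ by $G^{(0)}_n=1/(Q)_n$ and
\begin{equation}\label{eq:rec}
G_n^{(i)}=\sum_{k_1+\cdots+k_{a_i}=0}\sigma_{a_i,c_i}(k)\,Q^{\nu_{a_i,c_i}(k)}\prod_{j=1}^{a_i}G^{(i-1)}_{n+k_j}\qquad(1\leq i\leq g),
\end{equation}
where terms with a negative subscript are zero. Put $F_n^{(i)}=(Q)_nG^{(i)}_n$.

We have $c_i=b_i+a_ic_{i-1}$ and $\sum_j\binom{n+k_j}2=a_i\binom n2+\frac12\sum_jk_j^2$. So Theorem~\ref{thm:det} and induction on $i$ give
\[
\chi_i(w_n)=Q^{c_i\binom n2}G_n^{(i)}.
\]
It follows from \eqref{eq:integral} that
\begin{equation}\label{eq:Fpoly}
F_n^{(i)}\in\ZZ[Q],\qquad F_n^{(i)}(1)=F_1^{(i)}(1)^n.
\end{equation}

\begin{thm}\label{thm:sum}
For every characteristic $\beta$ and every $n\geq1$,
\[
P_n^\beta(q)=q^{n^2\delta(\beta)}F_n^{(g)}(q^{-1}).
\]
\end{thm}

For $g=1$, the sum \eqref{eq:rec} is the Gessel--Krattenthaler formula for bounded cylindric partitions \cite{GK,FW}, and the theorem is due to \cite{HJO,HLO}. In general, an expression for $P_n^\beta$ in terms of the maps $\phi_{a,b}$ is stated by Oblomkov \cite[Eq.~(1.5)]{Obl}, with the details deferred to a sequel. We give a different derivation, starting from the rank one case.

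\begin{proof}
The case $n=1$ is Theorem~\ref{thm:KT}, so let $n\geq2$. For $\ell\geq\beta_g$, consider the characteristic
\[
\beta[\ell]=(n\beta_0;n\beta_1,\dots,n\beta_g,\,n\ell+1).
\]
Its Newton pairs are those of $\beta$, followed by one more, for which $a_{g+1}=n$ and $c_{g+1}=n(\ell+\beta_0)+1$. By \eqref{eq:delta},
\[
\delta(\beta[\ell])=n^2\delta(\beta)+\tbinom n2(\ell+\beta_0-1).
\]
We compute $P_1^{\beta[\ell]}$ in two ways.

\emph{First computation.} By Theorem~\ref{thm:KT} and \eqref{eq:rec}, $P_1^{\beta[\ell]}$ is a sum over vectors $m=(1+k_1,\dots,1+k_n)\in\ZZ_{\geq0}^n$ with sum $n$. The sign of a term does not depend on $\ell$. The term depends on $\ell$ only through the factor $q^{\ell d(m)}$, where $d(m)=\binom n2-\sum_j\binom{m_j}2$.

We have $d(m)>0$ unless some $m_j$ equals $n$. If $m_j=n$, then the sign is $(-1)^{n-1}$ and the exponent $\nu$ is $\binom n2(\ell+\beta_0)+n-j$. Summing over $j$, and using $(Q)_{n-1}=(-1)^{n-1}q^{-\binom n2}(q)_{n-1}$, we obtain
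\begin{equation}\label{eq:first}
P_1^{\beta[\ell]}(q)=\frac{q^{n^2\delta(\beta)}F_n^{(g)}(q^{-1})}{(q)_{n-1}}+\sum_{d=1}^{\binom n2}q^{\ell d}R_d(q).
\end{equation}
Here the $R_d$ are rational functions that do not depend on $\ell$.

\emph{Second computation.} Fix $\FF_q$ of large characteristic. Put
\[
K=\FF_q((t^{\beta_0})),\qquad K'=\FF_q((t)),\qquad V=\FF_q((t^{1/n})),\qquad y=\sum_{i=1}^gt^{\beta_i}.
\]
The element $y\in\mathrm{End}_K(V)$ is semisimple and separable, with centralizer $\GL_n(K')$. For $Y\in\mathfrak{gl}_n(K')$, let $I(Y)$ be the orbital integral at $y+Y$ of the characteristic function of the maximal order $\mathrm{End}_{\FF_q[[t^{\beta_0}]]}(\FF_q[[t^{1/n}]])$. We give volume $1$ to the maximal compact subgroups of $\GL_K(V)$, $\GL_n(K')$ and $V^\times$. Then $I(Y)$ is the mass of the $(y+Y)$-stable lattices modulo the centralizer. As explained in \cite[Sec.~1.4]{Obl}, this mass is a lattice count:
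\[
I(0)=P_n^\beta(q),\qquad I(t^{\ell+1/n})=P_1^{\beta[\ell]}(q).
\]

We now use the Shalika germ expansion around $y$; see \cite{Sha,Kot}, and \cite{Lem} for positive characteristic. It states that
\[
I(Y)=\sum_u\Gamma_u(Y)I(u)
\]
for all regular semisimple $Y$ sufficiently close to $0$. Here $u$ runs over the nilpotent orbits of $\mathfrak{gl}_n(K')$, and the $\Gamma_u$ are the germs of $\mathfrak{gl}_n(K')$. They do not depend on $y$, and they satisfy $\Gamma_u(tY)=q^{(\dim u)/2}\Gamma_u(Y)$. Hence, for large $\ell$,
\begin{equation}\label{eq:second}
P_1^{\beta[\ell]}(q)=\Gamma\cdot P_n^\beta(q)+\sum_{d\geq1}q^{\ell d}R'_d .
\end{equation}
The sum is finite, the numbers $\Gamma$ and $R'_d$ do not depend on $\ell$, and $\Gamma$ does not depend on $\beta$.

The functions $\ell\mapsto q^{\ell d}$ are linearly independent, so the first terms of \eqref{eq:first} and \eqref{eq:second} agree. For $\beta=(1)$ we have $P_n^\beta=F_n^{(0)}=1$, and so $\Gamma=1/(q)_{n-1}$. This proves the theorem for infinitely many $q$, and hence as a polynomial identity.
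\end{proof}

\begin{cor}\label{cor:weak}
For all $\beta$ and $n\geq1$, we have $P_n^\beta(q)/(q)_{n-1}\in\ZZ_{\geq0}[[q]]$.
\end{cor}

\begin{proof}
The case $n=1$ is Theorem~\ref{thm:KT}. For $n\geq2$, expand \eqref{eq:first} at $q=0$ and let $\ell\to\infty$. Each coefficient of $P_n^\beta/(q)_{n-1}$ is then a coefficient of $P_1^{\beta[\ell]}$ for large $\ell$, and these are nonnegative.
\end{proof}

\begin{ex}
Let $\beta=(4;6,7)$, so that $a_1=a_2=2$, $c_1=5$ and $c_2=11$. Then
\[
G_n^{(1)}=\sum_{k\in\ZZ}\frac{(-1)^kQ^{k(5k+1)/2}}{(Q)_{n+k}(Q)_{n-k}},\qquad
G_n^{(2)}=\sum_{k\in\ZZ}(-1)^kQ^{k(11k+1)/2}\,G^{(1)}_{n+k}G^{(1)}_{n-k}.
\]
We get $F_1^{(1)}=1+Q$ and $F_2^{(1)}=1+Q+Q^2+Q^4$, and then
\[
F_1^{(2)}=1+3Q+4Q^2+4Q^3+4Q^4+3Q^5+2Q^6+Q^7+Q^8 .
\]
These coefficients are the Betti numbers of the compactified Jacobian for the semigroup $\langle4,6,13\rangle$; see \cite{Pio}.
\end{ex}

\section{A limiting density}

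Fix $a\geq2$ and $n\geq2$. Put
\[
R=(a-1)n\geq2,\qquad B=\tfrac12a(a-1)n^2 .
\]
For $m\in\ZZ_{\geq0}^a$ with sum $an$, let $r(m)=\frac12\sum_l(m_l-n)^2$. This is an integer between $0$ and $B$. It equals $0$ only for the constant vector. It equals $B$ only when one entry is $an$, and we call such vectors \emph{extreme}.

\begin{defi}
Define rational numbers $\lambda_0,\dots,\lambda_B$ by
\[
\gamma_{a,n}(x)\Big|_{x_m=v^{\binom m2}/m!}=v^{a\binom n2}\sum_{r=0}^B\lambda_rv^r .
\]
With $\xi_+=\max(\xi,0)$, put
\[
f_{a,n}(\xi)=\sum_{r=0}^B\lambda_r\,(\xi-r)_+^{R-1}.
\]
\end{defi}

The function $f_{a,n}$ is continuous. By \eqref{eq:graeffe}, we have $\lambda_0=1/n!^a$ and $\lambda_B=\pm a/(an)!$.

The $\lambda_r$ have both signs, but $f_{a,n}$ turns out to be a density. The proof is a continuous version of a decomposition of cylindric partitions. There, one removes the largest possible ordinary partition and records the remaining tight partition as a sequence of shapes, weighted by the distances between consecutive shapes. See Foda and Welsh \cite{FW} for the removal, Kanade and Russell \cite{KR} for the sequences of shapes in two rows, and Dombos, Dousse and Jang \cite{DDJ} for any number of rows.

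\begin{prop}\label{prop:density}
We have $f_{a,n}(\xi)>0$ for $0<\xi<B$.
\end{prop}

\begin{proof}
For $s>0$, consider the kernel $K(x,y)=e^{-sx}\mathbf 1_{y\leq x+1}$ on $(0,\infty)^2$. For $L=K$ or $L=K^a$, put
\[
J_m(L)=\int_{x_1<\cdots<x_m}\det\big(L(x_i,x_j)\big)\,dx,\qquad
p_m(L)=\int L(x_1,x_2)\cdots L(x_m,x_1)\,dx .
\]
These integrals converge absolutely. Expanding the determinants by cycles gives the formal identity
\[
\sum_m(-z)^mJ_m(L)=\exp\Big(-\sum_m\frac{p_m(L)z^m}m\Big).
\]
Since $p_m(K^a)=p_{am}(K)$, equation \eqref{eq:graeffe} shows that
\begin{equation}\label{eq:JK}
J_n(K^a)=\gamma_{a,n}\big(J_1(K),J_2(K),\dots\big).
\end{equation}

For increasing tuples $x$ and $y$, the determinant $\det(\mathbf 1_{y_j\leq x_i+1})$ equals $1$ if
\[
y_1\leq x_1+1<y_2\leq x_2+1<\cdots,
\]
and it vanishes otherwise. Hence $J_m(K)=e^{-s\binom m2}/(m!\,s^m)$.

By the Cauchy--Binet formula, $J_n(K^a)$ is the integral of $\exp(-s\sum x_i^l)$ over the arrays $(x_i^l)$, with $1\leq i\leq n$ and $l\in\ZZ/a\ZZ$, that satisfy
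\[
x_1^l>0,\qquad x_i^{l+1}\leq x_i^l+1,\qquad x_i^l+1<x_{i+1}^{l+1}.
\]
Write $x_i^l=u_i^l+h_i$, where the \emph{shape} $u_i$ lies in the simplex
\[
\Pi=\Big\{u\in\RR^{\ZZ/a\ZZ}\;\Big|\;\sum_lu^l=0,\ u^{l+1}\leq u^l+1\Big\}.
\]
The remaining conditions are $h_1>d_0(u_1)$ and $h_{i+1}-h_i>d(u_i,u_{i+1})$, where
\[
d_0(u)=\max_l(-u^l),\qquad d(u,u')=1+\max_l\big(u^l-(u')^{l+1}\big).
\]
Integrating over $h_1,\dots,h_n$, we get
\[
J_n(K^a)=c\,s^{-n}e^{-sa\binom n2}\int_{\Pi^n}e^{-s\cE(u)}\,du .
\]
Here $c>0$ does not depend on $s$, and
\[
\cE(u)=a\Big(n\,d_0(u_1)+\sum_{i=1}^{n-1}(n-i)\,d(u_i,u_{i+1})-\tbinom n2\Big).
\]
Thus \eqref{eq:JK} becomes
\[
s^{-R}\sum_{r=0}^B\lambda_re^{-sr}=c\int_{\Pi^n}e^{-s\cE(u)}\,du .
\]
The left side is the Laplace transform of $f_{a,n}/(R-1)!$. So, up to a positive constant, $f_{a,n}$ is the density of the image of Lebesgue measure on $\Pi^n$ under $\cE$.

In particular, the support of $f_{a,n}$ is the compact interval $\cE(\Pi^n)$. The function $f_{a,n}$ vanishes for $\xi<0$ and equals $\lambda_0\xi^{R-1}$ on $[0,1]$. On $[B,\infty)$ it is a polynomial with bounded support, so it vanishes there. It therefore equals $-\lambda_B(\xi-B)^{R-1}$ on $[B-1,B]$. This shows that $\cE(\Pi^n)=[0,B]$.

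Finally, let $0<\xi<B$. Choose $\eta_0>0$ and two balls of equal radius in $\Pi^n$, such that $\cE<\xi-\eta_0$ on the first and $\cE>\xi+\eta_0$ on the second. Since $\Pi^n$ is convex, it contains the parallel segments that join corresponding points of the two balls. The function $\cE$ is Lipschitz. So for $\eta<\eta_0$, the part of each segment on which $|\cE-\xi|\leq\eta$ has length at least a fixed multiple of $\eta$. By Fubini's theorem, the set $\{|\cE-\xi|\leq\eta\}$ has measure at least a fixed multiple of $\eta$. As $f_{a,n}$ is continuous, $f_{a,n}(\xi)>0$.
\end{proof}

\section{Positivity for separated exponents}

\begin{defi}
Let $C\geq2$. A characteristic $\beta$ is \emph{$C$-separated} if for each $2\leq i\leq g$, either $\beta_i\leq(1+1/C)\beta_{i-1}$ or $\beta_i\geq C\beta_{i-1}$.
\end{defi}

A $C$-separated characteristic is $C'$-separated whenever $2\leq C'\leq C$. Here is our main result.

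\begin{thm}\label{thm:main}
For all $N,n\geq1$ there is a constant $C(N,n)$ with the following property. If $\beta$ is $C(N,n)$-separated and has multiplicity at most $N$, then $P^\beta_{n'}\in\ZZ_{\geq0}[q]$ for all $n'\leq n$.
\end{thm}

\subsection{Preliminaries}

In this section, the constants implied by $O(\cdot)$ depend only on $N$ and $n$. Let $\beta_0\leq N$ and $n\geq2$, and fix $1\leq i\leq g$. Put
\[
a=D_{i-1}=a_i\cdots a_g,\qquad \theta=\beta_i/a,
\]
and let $R$, $B$ and $r(m)$ be as in the previous section. For $m\in\ZZ_{\geq0}^a$ with sum $an$, put
\[
U_m(Q)=\frac{(Q)_n}{(Q)_{m_1}\cdots(Q)_{m_a}} .
\]

\begin{lem}\label{lem:unroll}
There are $\sigma(m)\in\{0,\pm1\}$ and $\nu(m)\in\ZZ_{\geq0}$ such that
\begin{equation}\label{eq:unroll}
F_n^{(g)}=\sum_m\sigma(m)\,Q^{\nu(m)}\,U_m\prod_{l=1}^aF^{(i-1)}_{m_l},
\end{equation}
and the following hold.
\begin{enumerate}[(a)]
\item For the constant vector, $\sigma(m)=1$ and $\nu(m)=0$.
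\item For every extreme vector, $\sigma(m)=(-1)^{an-n}$.
\item If $\sigma(m)\neq0$, then $\nu(m)=\theta\,r(m)+O(1+\beta_g-\beta_i)$.
\item We have $\sum_m\sigma(m)\prod_lx_{m_l}=\gamma_{a,n}(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:rec} at the levels $g,g-1,\dots,i$. A term of the result is a labelled rooted tree. The root has level $g$ and label $n$. A vertex of level $j\geq i$ with label $n'$ has $a_j$ children of level $j-1$, and their labels sum to $a_jn'$. The labels $m$ of the $a$ leaves determine all other labels. Let $\sigma(m)$ be the product of the signs at the internal vertices, and let $\nu(m)$ be the sum of the exponents there. If $m$ does not come from such a tree, or if the product of signs is zero, put $\sigma(m)=\nu(m)=0$. This gives \eqref{eq:unroll} and (a). Part (d) follows from Lemma~\ref{lem:graeffe} and the remark after \eqref{eq:graeffe}.

Let $m$ be extreme. The nonzero labels lie on one path from the root. At a vertex of this path with level $j$ and label $n'$, every entry of $k$ is congruent to $-n'$ modulo $a_j$. The permutation there is the translation by $c_jn'$. Its sign is $(-1)^{(a_j-1)n'}$, because $c_j$ is odd when $a_j$ is even. The exponents $(a_j-1)n'$ telescope to $an-n$, which proves (b).

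For (c), let $S_j$ be the sum of the squares of the labels of level $j$. Then
\[
\nu(m)=\sum_{j=i}^g\frac{c_j}{2a_j}(S_{j-1}-a_jS_j)+O(1)
=\sum_{j=i}^g\frac{\beta_0+\beta_j}2\Big(\frac{S_{j-1}}{D_{j-1}}-\frac{S_j}{D_j}\Big)+O(1).
\]
Replacing each $\beta_0+\beta_j$ by $\beta_i$ costs $O(1+\beta_g-\beta_i)$. The sum then telescopes to $\frac12\beta_i(S_{i-1}/a-n^2)=\theta\,r(m)$.
\end{proof}

\begin{lem}\label{lem:U}
For all $y\in\ZZ$,
\[
[Q^y]\,U_m=\frac{n!}{(R-1)!\,m_1!\cdots m_a!}\;y_+^{R-1}+O\big((1+|y|)^{R-2}\big).
\]
\end{lem}

\begin{proof}
The poles of $U_m$ are roots of unity. As $Q\to1$, we have $U_m\sim(1-Q)^{-R}\,n!/\prod_lm_l!$. At a root of unity of order $d\geq2$, the order of the pole is at most
\[
\lfloor an/d\rfloor-\lfloor n/d\rfloor\leq\lceil R/2\rceil\leq R-1 .
\]
The claim follows by partial fractions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:sum}, we must show that the polynomials $F^{(g)}_{n'}$ have nonnegative coefficients. We use induction on $N$, for all ranks at once. It suffices to find a constant for each single rank, and then to take the largest of the constants for the ranks $1,\dots,n$. By Theorems~\ref{thm:KT} and~\ref{thm:torus}, we may assume that the rank is $n\geq2$ and that $g\geq2$. In particular, there is nothing to prove for $N\leq3$.

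Let $\beta$ be $C$-separated, where $C\geq C(\lfloor N/2\rfloor,Nn)$ is large in terms of $N$ and $n$. Let $i\geq2$ be the largest index with $\beta_i\geq C\beta_{i-1}$, and let $i=1$ if there is no such index. We use the notation of the previous subsection for this $i$.

If $i\geq2$, then clearly $\beta_i\geq C$. If $i=1$, then $1\leq\beta_2-\beta_1\leq\beta_1/C$, so again $\beta_i\geq C$. In both cases $\theta\geq C/N$. Also $\beta_g\leq(1+1/C)^{g-i}\beta_i$, so Lemma~\ref{lem:unroll}(c) gives
\begin{equation}\label{eq:nu}
\nu(m)=\theta\,r(m)+O(\theta/C)\qquad\text{whenever }\sigma(m)\neq0.
\end{equation}

The polynomials $F^{(i-1)}_{n'}$ belong to the characteristic $(\beta_0/a;\beta_1/a,\dots,\beta_{i-1}/a)$. This characteristic is $C$-separated and has multiplicity at most $N/2$. By induction, $F^{(i-1)}_{n'}$ has nonnegative coefficients for all $n'\leq an$. If $i=1$, it equals $1$. If $i\geq 2$, its degree is $O(\beta_{i-1})$, by Theorem~\ref{thm:sum} and \eqref{eq:delta}. Put $J=F_1^{(i-1)}(1)$, which is positive. In view of \eqref{eq:Fpoly}, each product
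\[
V_m=\prod_{l=1}^aF^{(i-1)}_{m_l}
\]
has nonnegative coefficients, has degree $O(\theta/C)$, and satisfies $V_m(1)=J^{an}$.

We now examine the coefficient of $Q^x$ in $F_n^{(g)}$ in three ranges.

\emph{The range $x\leq\theta/2$.} Expand the terms of \eqref{eq:unroll} at $Q=0$. By \eqref{eq:nu}, for large $C$ every nonzero term with nonconstant $m$ has $\nu(m)>\theta/2$. So only the constant vector contributes. By Lemma~\ref{lem:unroll}(a), its term is
\[
\big(F_n^{(i-1)}\big)^a\big/(Q)_n^{a-1},
\]
which has nonnegative coefficients.

\emph{The range $x\geq\theta(B-\frac12)$.} Since $F_n^{(g)}$ is a polynomial, we may instead expand all terms of \eqref{eq:unroll} at $Q=\infty$. The highest power of $Q$ in the term indexed by $m$ has exponent $\theta\,r(m)+O(\theta/C)$. If $m$ is not extreme, then $r(m)\leq B-1$. So for large $C$, only the extreme vectors contribute. By Lemma~\ref{lem:unroll}(b), the term of an extreme vector is
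\[
(-1)^{an-n}\,Q^{\nu(m)}\frac{F^{(i-1)}_{an}}{\prod_{j=n+1}^{an}(1-Q^j)}
=Q^{\nu(m)}F^{(i-1)}_{an}\prod_{j=n+1}^{an}\frac{Q^{-j}}{1-Q^{-j}} .
\]
Its expansion at $Q=\infty$ has nonnegative coefficients.

\emph{The range $\theta/2\leq x\leq\theta(B-\frac12)$.} Expand at $Q=0$ again, and let $\sigma(m)\neq0$. Then
\[
[Q^x]\,Q^{\nu(m)}U_mV_m=\sum_j\big([Q^j]V_m\big)\,\big([Q^{x-\nu(m)-j}]U_m\big).
\]
The weights $[Q^j]V_m$ are nonnegative and sum to $J^{an}$. For every $j$ that occurs, \eqref{eq:nu} gives $x-\nu(m)-j=x-\theta\,r(m)+O(\theta/C)$. By Lemma~\ref{lem:U} and the bound $\theta\geq C/N$, the displayed coefficient therefore equals
\[
J^{an}\,\theta^{R-1}\left(\frac{n!}{(R-1)!\,\prod_lm_l!}\Big(\frac x\theta-r(m)\Big)_+^{R-1}+O(1/C)\right).
\]
By Lemma~\ref{lem:unroll}(d), the sum of $\sigma(m)/\prod_lm_l!$ over all $m$ with $r(m)=r$ is $\lambda_r$. Summing over $m$, we conclude that
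\[
[Q^x]\,F_n^{(g)}=J^{an}\,\theta^{R-1}\left(\frac{n!}{(R-1)!}\,f_{a,n}\Big(\frac x\theta\Big)+O(1/C)\right).
\]
By Proposition~\ref{prop:density}, the function $f_{a,n}$ has a positive minimum on $[\frac12,B-\frac12]$. There are only finitely many $a\leq N$, so this coefficient is positive once $C$ is large enough.

The three ranges cover all $x$, and the proof is complete. \qed

\begin{cor}\label{cor:density}
Fix $n\geq1$ and $a_1,\dots,a_g\geq2$. Consider the characteristics with Newton pairs $(a_1,b_1),\dots,(a_g,b_g)$ and all $b_i\leq T$, and give each the weight $1/(b_1\cdots b_g)$. As $T\to\infty$, the proportion of the total weight on which Conjecture~P fails in some rank at most $n$ is $O(1/\log T)$.
\end{cor}

\begin{proof}
Put $C=C(a_1\cdots a_g,n)$. The only conditions on the $b_i$ are $\gcd(a_i,b_i)=1$ and $b_1>a_1$. So the total weight is at least a constant times $(\log T)^g$.

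Suppose that separation fails at an index $i\geq2$. Then $b_iD_i/\beta_{i-1}$ lies in $(1/C,C)$. Once $b_1,\dots,b_{i-1}$ are given, this confines $b_i$ to an interval $(y,C^2y)$. The sum of $1/b_i$ over such an interval is at most $1+2\log C$. Hence the characteristics that are not $C$-separated have total weight $O((\log T)^{g-1})$. Theorem~\ref{thm:main} applies to all the others.
\end{proof}

\section{Questions}\label{sec:questions}

We end with some problems left open by this work.

\begin{enumerate}[leftmargin=*]
\item Suppose that all $\beta_i$ with $i\geq1$ grow while their ratios converge. Then \eqref{eq:rec} leads to a piecewise polynomial function that depends on the limiting ratios, and that generalizes $f_{a,n}$. Is it always positive in the interior of its support? This is the first obstacle to removing the separation hypothesis from Theorem~\ref{thm:main}.
\item Can $C(N,n)$ be chosen independently of $n$? Any explicit value would also be of interest.
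\item The proofs of Theorem~\ref{thm:sum} and Corollary~\ref{cor:weak} realize $P_n^\beta/(q)_{n-1}$ as a limit of generating functions for iterated Dyck paths. Can one split off, from these limiting objects, a partition with parts less than $n$? This would prove Conjecture~P.
\item For $g=1$, the sum \eqref{eq:rec} counts cylindric partitions with bounded parts. Which objects play this role when $g\geq2$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{DDJ} B.~Dombos, J.~Dousse and J.~Jang, \emph{Grounded partitions of type $A_n^{(1)}$ at level $\ell$, Andrews--Gordon type identities and cylindric partitions}, arXiv:2612.18559.

\bibitem{FW} O.~Foda and T.~A. Welsh, \emph{Cylindric partitions, $\mathcal W_r$ characters and the Andrews--Gordon--Bressoud identities}, J. Phys. A \textbf{49} (2016), 164004.

\bibitem{GK} I.~M. Gessel and C.~Krattenthaler, \emph{Cylindric partitions}, Trans. Amer. Math. Soc. \textbf{349} (1997), 429--479.

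\bibitem{HJ} Y.~Huang and R.~Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.

\bibitem{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.

\bibitem{HLO} Y.~Huang, K.~Lau and K.~Ono, \emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$}, arXiv:2609.20567.

\bibitem{KR} S.~Kanade and M.~C. Russell, \emph{Tight cylindric partitions}, arXiv preprint, 2025.

\bibitem{KT} O.~Kivinen and C.-C. Tsai, \emph{Shalika germs for tamely ramified elements in $\GL_n$}, arXiv:2209.02509.

\bibitem{Kot} R.~E. Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, in: Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. \textbf{4}, Amer. Math. Soc., 2005, 393--522.

\bibitem{Lem} B.~Lemaire, \emph{Int\'egrales orbitales sur $GL(N,F)$ o\`u $F$ est un corps local non archim\'edien}, M\'em. Soc. Math. Fr. (N.S.) \textbf{70} (1997).

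\bibitem{Obl} A.~Oblomkov, \emph{Cabling and equisingularity for lattice counts on plane curve singularities}, arXiv:2611.39280.

\bibitem{Pio} J.~Piontkowski, \emph{Topology of the compactified Jacobians of singular curves}, Math. Z. \textbf{255} (2007), 195--226.

\bibitem{Sha} J.~A. Shalika, \emph{A theorem on semi-simple $\mathcal P$-adic groups}, Ann. of Math. (2) \textbf{95} (1972), 226--242.

\end{thebibliography}

\end{document}
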